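\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\bigo}{\mathcal O}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title[The Speed of Once-Reinforced Random Walk on a Tree]{Geometric Emigration and the Speed of Once-Reinforced Random Walk on a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the random walk on the $b$-ary tree in which the weight of an edge changes from $1$ to $c$ when it is first crossed. Durrett, Kesten, and Limic showed that its speed is positive and at most $b/(b+c)$. We determine the order of the speed as $c\to\infty$: up to constant factors it is $c^{-1/6}\exp(-\kappa c-\alpha c^{1/3})$, with $\kappa$ and $\alpha$ explicit. The edge crossings of the walk form a branching process with geometric emigration, and we solve the linearization of the resulting equation exactly along the orbits of its generating function. As a further application, we obtain the same asymptotics on a class of Galton--Watson trees, with $b$ replaced by the mean number of children.
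\end{abstract}

\maketitle

\section{Introduction}
The \emph{once-reinforced random walk} (ORRW) was introduced by Davis \cite{Dav90}. Fix an integer $b\ge2$, and let $\T$ be the tree with root $o$ in which every vertex has $b$ children. An edge has weight $1$ until it is first crossed and weight $c>1$ afterwards. The walk $X_n$ starts at $o$ and at each step chooses an adjacent edge with probability proportional to its current weight. On this tree the walk escapes to infinity at a linear rate however large $c$ is. We ask how small that rate becomes when the reinforcement is strong.

Our starting point is Carper's study \cite{Car26} of a self-interacting walk on $\mathbb Z$. He observed that its edge crossings form a branching process with \emph{geometric emigration}, that the memoryless property then closes the recursion for the generating function, and that the speed can be extracted by following this recursion along an orbit of the offspring generating function. The last step goes back to \cite{BS08}. The same branching process turns out to describe ORRW, with an emigration of mean $c$.

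We write $|x|$ for the depth of a vertex and $\bar x$ for its parent. The letter $C$ denotes positive constants that may change from line to line and do not depend on $c$. We write $f\asymp g$ if $g/C\le f\le Cg$ for all large $c$.

\subsection{Known results and new contributions}
The basic theorem is from \cite{DKL02}.

\begin{theorem}[Durrett, Kesten, and Limic]\label{thm dkl}
There is a constant $v(c)$ with $0<v(c)\le b/(b+c)$ such that $|X_n|/n\to v(c)$ almost surely.
\end{theorem}

Collevecchio and Schmitz \cite{CS11} gave a lower bound of the form $\gamma^2b/(b+c)$, where $\gamma$ is the survival probability of an auxiliary branching process. Collevecchio, Holmes, and Kious \cite{CHK18} proved positivity of the speed on Galton--Watson trees without leaves. They also proved that on regular trees the speed decreases with the reinforcement, provided the reinforcement is weak and the unreinforced walk is fast. Recurrence and transience on more general trees are treated in \cite{KS18,CKS20}. These results leave open the order of $v(c)$ for large $c$, and we know of no later work that determines it.

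To state the answer, let $\lambda$ be the positive solution of
\begin{equation}\label{lambda}
\log\frac{1+\lambda}{b}=\frac{\lambda}{2(1+\lambda)}.
\end{equation}
The difference of the two sides is increasing in $\lambda$. It is negative at $b-1$, and positive at $2(b-1)$ because $\log u>1-1/u$ for $u>1$. So the solution is unique and
\begin{equation}\label{range}
b-1<\lambda<2(b-1).
\end{equation}
Let $-a_1=-2.338\ldots$ be the largest zero of the Airy function $\Ai$, and set\footnote{We have $\kappa>0$. Indeed, $k(x)=\frac2x\log\frac{1+x}b+\log\frac{(b-1)(1+x)}{bx}$ satisfies $k(b-1)=0$, $k(\lambda)=\kappa$, and $k'(x)=\frac2{x^2}\bigl(\frac{x}{2(1+x)}-\log\frac{1+x}b\bigr)>0$ for $x<\lambda$.}
\[
\kappa=\frac1{1+\lambda}+\log\frac{(b-1)(1+\lambda)}{b\lambda},\qquad
\alpha=a_1\Bigl(\frac{1+2\lambda}{2(1+\lambda)^2}\Bigr)^{1/3},\qquad
\sigma=\frac1{2\lambda(1+\lambda)}.
\]
For the binary tree, $\kappa\approx0.1228$, $\alpha\approx1.561$, and $\sigma\approx0.104$.

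\begin{theorem}[Speed]\label{thm speed}
As $c\to\infty$,
\[
v(c)\asymp c^{-1/6}\exp\bigl(-\kappa c-\alpha c^{1/3}\bigr).
\]
\end{theorem}

Thus the upper bound in Theorem \ref{thm dkl} is too large by an exponential factor. The next result shows where the time goes. The walk visits the root only about $c^2$ times, but it visits exponentially many vertices in a typical generation.

\begin{theorem}[Range and returns]\label{thm range}
Let $R_k$ be the number of vertices at depth $k$ that are ever visited, and let $V$ be the total number of visits to the root.
\begin{itemize}
\item[(i)] The averages $k^{-1}(R_1+\dots+R_k)$ converge almost surely to a constant $\rho(c)$, and $\rho(c)\asymp c^{-5/6}\exp(\kappa c+\alpha c^{1/3})$.
\item[(ii)] The variables $c^{-1}\bigl(V-b\sigma c^2-b\alpha\lambda^{-1}c^{4/3}\bigr)$ are tight as $c\to\infty$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor mono}
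There is a constant $C$ such that $v(c')<v(c)$ whenever $c\ge C$ and $c'\ge c+C$.
\end{corollary}

We do not prove that $v$ is decreasing on all of $(1,\infty)$, nor that the ratio of the two sides in Theorem \ref{thm speed} converges.

\subsection{Overview of the paper}
In Section 2 we express the speed through an eigenfunction of a killed branching process. Section 3 states our results for this process: exact solutions of the equation without killing in Section 3.1, and estimates for the killed process in Section 3.2. These are proved in Section 4 and applied to the walk in Section 5. Section 6 treats Galton--Watson trees, and the appendix contains a saddle point computation.

Some ideas come from elsewhere, although we use no theorems from these sources. Branching descriptions of self-interacting walks on trees appear in \cite{BS09}. The recursion in Lemma \ref{lem branching}(i) resembles the one for the minimum of a branching random walk, and the walk behaves much like the greedy search of \cite{Ald92}. Airy corrections are familiar for branching Brownian motion with inhomogeneous variance \cite{MZ16}.

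\section{Reduction to a branching process}
We run the walk in continuous time, so that it crosses each edge at a rate equal to its weight, using a version of Rubin's construction \cite{Dav90}. Every vertex has a clock that advances only while the walk is at that vertex. To each $x\ne o$ attach an exponential variable $\xi_x$ of rate $1$, exponential variables $e_{x,1},e_{x,2},\ldots$ of rate $c$, and a Poisson process $N_x$ of rate $c$, all independent. The walk jumps from $\bar x$ to $x$ when the clock at $\bar x$ reads
\begin{equation}\label{rings}
\xi_x,\quad \xi_x+e_{x,1},\quad \xi_x+e_{x,1}+e_{x,2},\quad\ldots
\end{equation}
It jumps from $x$ to $\bar x$ when the clock at $x$ reaches a point of $N_x$. By the memoryless property, the sequence of positions is ORRW.

When $\bar x\ne o$, the number of times in \eqref{rings} that precede the $n$th point of $N_{\bar x}$ is distributed as
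\[
\Bigl(1+\sum_{i=1}^{n-M}\zeta_i\Bigr)\ind{M<n},\qquad P(M\ge k)=\Bigl(\frac c{1+c}\Bigr)^k,\quad P(\zeta_i\ge k)=2^{-k},
\]
with $M$ and the $\zeta_i$ independent. This is one step of the process of \cite{Car26}, with $M$ as the emigration. We will read it towards the root and record clock times instead of crossings. Put
\[
G_x(s)=\xi_x+\sum_{i=1}^{N_x(s)}e_{x,i},\qquad Kf(s)=E[f(G_x(s))].
\]
If the walk is at $x$ or a descendant of $x$, and the clock at $x$ reads $s$, then the clock at $\bar x$ reads $G_x(s)$. Let $S_n$ be the Markov chain on $[0,\infty)$ with transition operator $K$, and write $P_s$ and $E_s$ when $S_0=s$.

Let $\T_x$ be the subtree formed by $x$ and its descendants. Let $X^x$ be the walk on $\T_x$ that starts at $x$ and is driven by the variables attached to the strict descendants of $x$. It is a copy of $X$. Moreover $X$, watched only while it is in $\T_x$, traces an initial piece of $X^x$. Let $T_x$ be the total time that $X^x$ spends at $x$, which is finite by Theorem \ref{thm dkl}. For $x\neq o$ let $U_x=G_x(T_x)$, let $\mu$ be the law of $U_x$, and define
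\[
w(s)=\mu((s,\infty)),\qquad q=w^{b-1},\qquad Qf=b\,q\,Kf.
\]

\begin{lemma}\label{lem branching}
\begin{itemize}
\item[(i)] Almost surely $T_x=\min\{U_z:\bar z=x\}$. The measure $\mu$ has a positive density on $(0,\infty)$, and $\int Qf\,d\mu=\int f\,d\mu$ for every bounded measurable $f$.
\item[(ii)] $E[R_k]=Q^kq(0)$.
\item[(iii)] $P(R_k>j)\le(1-E[e^{-cT_o}])^j$ for all $k\geq 1$ and $j\geq0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z$ be a child of $x$. The $(j+1)$th excursion of $X^x$ into $\T_z$, if it takes place, returns to $x$ exactly when $j<N_z(T_z)$. The first one that fails to return would therefore begin when the clock at $x$ reads $U_z$. This gives the formula for $T_x$. The variable $U_z$ has a density because of the independent summand $\xi_z$, and the density is positive because $P(N_z(T_z)=0)>0$. The minimum of $b$ independent variables with law $\mu$ has law $bq\,d\mu$. Hence $\int f\,d\mu=E[Kf(T_z)]=\int Qf\,d\mu$.

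For (ii), let $x=x_0,x_1,\ldots,x_k=o$ be the path from $x$ to the root. Set $S_0=0$ and $S_{j+1}=G_{x_j}(S_j)$. Suppose that $X^{x_j}$ first visits $x$ when the clock at $x_j$ reads $S_j$. Then $X^{x_{j+1}}$ visits $x$ exactly when it makes the excursion into $\T_{x_j}$ that begins at clock reading $S_{j+1}$. Its earlier excursions into $\T_{x_j}$ all return, so this happens exactly when $S_{j+1}<U_z$ for all siblings $z$ of $x_j$. By induction, $X$ visits $x$ exactly when this condition holds for all $j<k$. The variables $U_z$ involved are independent of each other and of $(S_j)$. Since $q(0)=1$,
\[
E[R_k]=b^kE_0\Bigl[\prod_{j=0}^kq(S_j)\Bigr]=Q^kq(0).
\]

For (iii), at the first visit to a vertex $x$ of depth $k$ the pair $(N_x,T_x)$ is independent of the past. With probability $E[e^{-cT_o}]$ we have $N_x(T_x)=0$, and then the walk never leaves $\T_x$.
\end{proof}

\begin{proposition}\label{prop reduction}
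The averages $k^{-1}(R_1+\dots+R_k)$ converge almost surely to a constant $\rho$, and
\begin{equation}\label{speed formula}
v=\frac{b-1}{b+1+2(c-1)\rho}.
\end{equation}
Moreover $\rho=h(0)$ for a bounded nonincreasing function $h\ge0$ with $Qh=h$ and $\int h\,d\mu=1/b$.
\end{proposition}
\begin{proof}
Give a step the score $b$ if it goes to the parent, $-1$ if it goes to a child visited before, and $-c$ if it goes to a new vertex. At a vertex other than the root with $j$ visited children, these three types have total weights $c$, $cj$, and $b-j$. The score thus has conditional mean zero. The root is visited finitely often, so by the strong law for martingales the first $n$ scores sum to $o(n)$. If $D_n$ is the number of new vertices found in $n$ steps, this says
\begin{equation}\label{score}
b\,\frac{n-|X_n|}2=\frac{n+|X_n|}2+(c-1)D_n+o(n).
\end{equation}
Hence $D_n/|X_n|$ converges to the number $\rho$ defined by \eqref{speed formula}. The first and last visits to depth $k$ both occur at times $(1+o(1))k/v$, so $k^{-1}(R_1+\dots+R_k)\to\rho$ almost surely. By Lemma \ref{lem branching}(iii) the convergence also holds in $L^1$.

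The functions $h_k=Q^kq$ are nonincreasing, because $q$ is nonincreasing and $G_x$ is nondecreasing. They are uniformly bounded, because $h_k(0)=E[R_k]$. They satisfy $\int h_k\,d\mu=\int q\,d\mu=1/b$. By Helly's theorem a subsequence of $n^{-1}\sum_{k<n}h_k$ converges pointwise, and by bounded convergence the limit $h$ has all the stated properties.
\end{proof}

\section{A branching process with immigration and killing}
The chain $S_n$ is a continuous-state branching process with immigration. For $\re a\ge0$,
\begin{equation}\label{laplace}
E_s[e^{-aS_1}]=\frac1{1+a}\exp\Bigl(-\frac{as}{1+a/c}\Bigr).
\end{equation}
The factor $q$ in $Q$ kills the chain at a rate determined by its own invariant measure, so the problem is nonlinear. With Section 6 in mind, we work in the following setting.

\smallskip\noindent\textbf{Assumption A.} The function $\varphi$ is the generating function of a law with mean $b$ on a finite subset of $\{2,3,\ldots\}$. For each $c$, the probability measure $\mu$ has a positive density on $(0,\infty)$. With
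\[
w(s)=\mu((s,\infty)),\qquad q=\varphi'(w)/b,\qquad Qf=b\,q\,Kf,
\]
we have $\int Qf\,d\mu=\int f\,d\mu$ for all bounded measurable $f$.

\smallskip
The $b$-ary tree corresponds to $\varphi(x)=x^b$. From now on $b$ need not be an integer, constants may depend on $\varphi$, and $c$ is large. Define
\[
Y=\frac{\alpha c^{1/3}}{a_1\lambda},\qquad s_0=\sigma c+a_1Y,\qquad y=s_0-s.
\]
Throughout, $y$ denotes this function of $s$.

\subsection{Results concerning the process without killing}
In the variable $z=1/a$, formula \eqref{laplace} moves $z$ to $z+1/c$ and produces a factor $z/(1+z)$. Along an orbit these factors multiply to a ratio of beta functions. We therefore integrate over a line of complex orbits. For a polynomial $p$ of degree at most one and $r>0$, set
\begin{equation}\label{Ip}
I_p(s)=\frac1{2\pi i}\int_{\re z=r}p(z)\,b^{cz}B(cz,c)\,e^{-s/z}\,dz,
\end{equation}
where $B$ is the beta function. Let $H=I_1/Z$ and $J=I_{1/\lambda-z}/Z$, with the normalization
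\[
Z=\frac{\sqrt{2\pi(1+\lambda)/c}}{\lambda^3Y^2}\Bigl(\frac\lambda{1+\lambda}\Bigr)^c\exp\Bigl(-\frac c{1+\lambda}-\alpha c^{1/3}\Bigr).
\]

\begin{proposition}\label{prop exact}
For each $c>2$, the functions $H$ and $J$ are real and bounded on $[0,\infty)$, and
\[
bKH=H,\qquad bKJ=J+H/c.
\]
Moreover $H(0)\asymp c^{1/6}\exp(\kappa c+\alpha c^{1/3})$.
\end{proposition}

The next proposition, proved in the appendix, shows that $H$ changes sign within a bounded distance of $s_0$.

\begin{proposition}\label{prop airy}
The following estimates hold uniformly in $s\ge0$.
\begin{itemize}
\item[(i)] If $-Y\le y\le a_1Y$, then
\[
H(s)=e^{\lambda y}\bigl(\lambda Y\Ai(y/Y-a_1)+\bigo(1)\bigr),\qquad
J(s)=e^{\lambda y}\bigl(\lambda^{-1}\Ai'(y/Y-a_1)+\bigo(1/Y)\bigr).
\]
\item[(ii)] If $y\ge-Y$, then $|H(s)|\le C(1+|y|)e^{\lambda y}$ and $|J(s)|\le Ce^{\lambda y}$.
\item[(iii)] If $y\le-Y$, then $|H(s)|+|J(s)|\le CYe^{-\lambda Y}$.
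\end{itemize}
\end{proposition}

\subsection{Results concerning the killed process}
\begin{theorem}\label{thm front}
Under Assumption A, if $U$ has law $\mu$, then $U-s_0$ is tight as $c\to\infty$.
\end{theorem}

\begin{theorem}\label{thm h}
Under Assumption A, let $h\ge0$ be bounded and nonincreasing, with $Qh=h$ and $\int h\,d\mu=1/b$. Then $h(0)\asymp H(0)/c$.
\end{theorem}

\section{Proofs of the main results for the branching process}
\subsection{Proofs of the claims concerning the process without killing}
\begin{proof}[Proof of Proposition \ref{prop exact}]
For fixed $c$ we have $|B(cz,c)|=\bigo(|z|^{-c})$ in closed vertical strips of the open right half-plane, and $|e^{-s/z}|\le1$ there. So \eqref{Ip} converges absolutely, is bounded in $s$, and does not depend on $r$. It is real by conjugation symmetry. By \eqref{laplace} and Fubini's theorem,
\[
bKI_p(s)=\frac1{2\pi i}\int_{\re z=r}p(z)\,b^{cz+1}\frac z{1+z}B(cz,c)\,e^{-s/(z+1/c)}\,dz.
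\]
Since $\frac z{1+z}B(cz,c)=B(cz+1,c)$, the substitution $z\mapsto z-1/c$ gives $bKI_p=I_{p(\cdot-1/c)}$. This proves both identities. Finally, $B(x,c)=\int_0^\infty e^{-xt}(1-e^{-t})^{c-1}dt$, so Laplace inversion at $t=\log b$ gives $I_1(0)=c^{-1}(1-1/b)^{c-1}$. Dividing by $Z$ gives the estimate for $H(0)$.
\end{proof}

The memoryless emigration also controls overshoots. For a level $\ell$, let $\tau_\ell=\inf\{n\ge0:S_n>\ell\}$.

\begin{lemma}\label{lem overshoot}
For $0\le s\le2\sigma c$ and $t\ge s$, the density of $S_1$ at $t$ under $P_s$ is $\asymp e^{s-t}$. Consequently, if $S_0\le\ell\le2\sigma c$, then $\tau_\ell<\infty$ almost surely. Given $\tau_\ell$ and the path before $\tau_\ell$, the overshoot $S_{\tau_\ell}-\ell$ has density $\asymp e^{-u}$ on $u>0$.
\end{lemma}
\begin{proof}
Write $S_1=\xi+\Phi$, where $\Phi=\sum_{i\le N(s)}e_i$. The density at $t$ equals $e^{s-t}E[e^{\Phi-s};\Phi\le t]$. The upper bound follows from $E[e^{\Phi-s}]=e^{s/(c-1)}\le C$.

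For the lower bound, let $N'$ be the Poisson process with interarrival times $e_i$. Then $\Phi\le s$ exactly when $N(s)\le N'(s)$, which by symmetry has probability at least $1/2$. Also $\Phi$ has mean $s$ and variance $2s/c\le4\sigma$. Chebyshev's inequality gives $P(s-4\sqrt\sigma\le\Phi\le s)\ge1/4$, and the lower bound follows. The remaining claims follow from the Markov property.
\end{proof}

\begin{lemma}\label{lem positive}
There is a constant $L$ such that
\begin{equation}\label{signs}
H\ge\frac{\min(y,Y)}C\ \text{ for }y\ge L,\qquad H\le-\frac{e^{\lambda y}}C\ \text{ for }-Y\le y\le-L,\qquad H\ge-C\ \text{ everywhere.}
\end{equation}
If $L'$ is a sufficiently large constant and $\ell=s_0-L'$, then $E_s[b^{\tau_\ell}]\le H(s)$ for all $s\le\ell$.
\end{lemma}
\begin{proof}
The only zero of $\Ai$ in $[-a_1-1,0]$ is $-a_1$, and $\Ai'(-a_1)>0$; see \cite[\S9.9]{DLMF}. Hence Proposition \ref{prop airy} gives \eqref{signs} on the range $y\le a_1Y$, that is, for $s\ge\sigma c$.

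To extend it to $s\le\sigma c$, note that $b/(1+\lambda)=e^{-\lambda^2\sigma}$ by \eqref{lambda}. So for such $s$, \eqref{laplace} gives
\[
bE_s[e^{-\lambda S_1}]=\exp\Bigl(\frac{\lambda^2s}{c+\lambda}-\lambda^2\sigma\Bigr)e^{-\lambda s}\le\exp\Bigl(-\frac{\lambda^3\sigma}{c+\lambda}\Bigr)e^{-\lambda s}.
\]
With $\tau=\tau_{\sigma c}$, iteration shows that $b^nP_s(\tau>n)\to0$. Since $b^nH(S_n)$ is a martingale,
\begin{equation}\label{stopping}
H(s)=E_s[b^\tau H(S_\tau);\tau\le n]+b^nE_s[H(S_n);\tau>n],
\end{equation}
and the last term tends to zero. We have $H\ge Y/C$ on $[\sigma c,\sigma c+1]$ and $H\ge-C$ beyond it. By Lemma \ref{lem overshoot}, the conditional mean of $H(S_\tau)$, given $\tau$ and the earlier path, is at least $Y/C$. Thus $H(s)\ge Y/C$, which completes \eqref{signs}.

Now use \eqref{stopping} with $\tau=\tau_\ell$. If $L'$ is large, \eqref{signs} and Lemma \ref{lem overshoot} show that the conditional mean of $H(S_\tau)$ is at least $1$. The last term of \eqref{stopping} is nonnegative, so $H(s)\ge E_s[b^\tau;\tau\le n]$ for every $n$.
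\end{proof}

\subsection{Proofs of the claims concerning the killed process}
By \eqref{range} we may fix $\theta$ with
\[
\lambda/2<\theta<b-1.
\]
Define $\delta>0$ by $b/(1+\theta)=1+2\delta$. Then \eqref{laplace} gives
\begin{equation}\label{sub}
bK(e^{\theta y})\ge(1+2\delta)e^{\theta y}\qquad\text{on }[0,\infty).
\end{equation}
The function $q$ decreases continuously from $1$ to $0$. Define $m$ by $q(m)=(1+\delta)/(1+2\delta)$, and let $\nu$ be the measure $(1-q)\,d\mu$. The numbers $w(m)<1$ and $\nu([0,m])=\int_{w(m)}^1(1-\varphi'(x)/b)\,dx>0$ do not depend on $c$. Applying the invariance of $\mu$ to $H$ and $J$, we obtain from Proposition \ref{prop exact} the two exact identities
\begin{equation}\label{identities}
\int H\,d\nu=0,\qquad\int H\,d\mu=\int qH\,d\mu=c\int J\,d\nu.
\end{equation}
The first will locate $\mu$, and the second will normalize $h$.

\begin{lemma}\label{lem tail}
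For all $s\ge0$,
\[
\mu([0,s])\le Ce^{\theta(s-m)},\qquad1-q(s)\le Ce^{\theta(s-m)},\qquad\nu([0,s])\le Ce^{2\theta(s-m)}.
\]
\end{lemma}
\begin{proof}
By invariance and \eqref{sub},
\[
\int e^{-\theta s}d\mu\ge(1+2\delta)\int qe^{-\theta s}d\mu\ge(1+\delta)\int_{[0,m]}e^{-\theta s}d\mu.
\]
Hence $\delta\int_{[0,m]}e^{-\theta s}d\mu\le e^{-\theta m}$, and Markov's inequality gives the first bound. The others follow from $1-q\le C(1-w)$ and $\nu([0,s])\le(1-q(s))\mu([0,s])$.
\end{proof}

\begin{lemma}\label{lem location}
We have $|m-s_0|\le C$.
\end{lemma}
\begin{proof}
If $m\le s_0-L$, then \eqref{signs} and \eqref{identities} give
\[
0=\int H\,d\nu\ge C^{-1}\nu([0,m])\min(s_0-m,Y)-C.
\]
Since $Y\to\infty$, this shows that $s_0-m\le C$.

For the other bound we construct a strict subsolution. Choose a constant $L_1>L$ with $be^{-\theta L_1}\le\frac\delta2e^{-\theta L}$. By \eqref{signs} there is a constant $\eta>0$ such that $f=H+\eta e^{\theta y}$ is nonpositive for $-L_1\le y\le-L$. Put $g=\max(f,0)\ind{y\ge-L}$. By \eqref{signs} and Proposition \ref{prop airy}(iii),
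\[
f\le g+\eta e^{-\theta L_1}+CYe^{-\lambda Y}\qquad\text{everywhere.}
\]
Apply $bK$ to this inequality and use \eqref{sub}. For large $c$ we get
\[
bKg\ge f+2\delta\eta e^{\theta y}-\delta\eta e^{-\theta L}\ge f+\delta\eta e^{\theta y}\qquad\text{for }y\ge-L.
\]
On the same range $|f|\le Ce^{2\theta y}$, because $2\theta>\lambda$. Suppose that $m\ge s_0+D$. Lemma \ref{lem tail} gives $(1-q)|f|\le Ce^{-\theta D}e^{\theta y}$ for $y\ge-L$. If $D$ is a large enough constant, then also $q\ge1/2$ there, and
\[
Qg\ge f+\bigl(\tfrac12\delta\eta-Ce^{-\theta D}\bigr)e^{\theta y}>f\qquad\text{for }y\ge-L.
\]
Since $Qg\ge0$, it follows that $Qg\ge g$ everywhere, with strict inequality where $g>0$. That set contains $[0,s_0-L]$, which has positive measure. This contradicts $\int Qg\,d\mu=\int g\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm front}]
Lemmas \ref{lem tail} and \ref{lem location} control the left tail. For the right tail, note that $bq\,d\mu$ is a probability measure giving mass $\varphi(w(s))\le w(s)^2$ to $(s,\infty)$. By invariance, the monotonicity of $G_x$, and Lemma \ref{lem overshoot},
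\[
w(s+A)\le w(s)^2+P_s(S_1>s+A)\le w(s)^2+Ce^{-A}\qquad(s\le2\sigma c,\ A\geq0).
\]
Given a small $\eta>0$, choose $A$ with $Ce^{-A}\le\eta$. The iterates of $x\mapsto x^2+\eta$, started at the constant $w(m)<1$, fall below $2\eta$ after a number $j$ of steps that does not depend on $c$. Thus $w(m+jA)\le2\eta$ for large $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm h}]
Let $\ell=s_0-L'$, where the constant $L'$ is large enough that Lemma \ref{lem positive} applies and $\ell\le m$. Write $\tau=\tau_\ell$ and
\[
W(s)=E_s\Bigl[b^\tau\prod_{j<\tau}q(S_j)\Bigr],\qquad s\le\ell.
\]
Since $E_s[b^\tau]$ is finite, $b^nP_s(\tau>n)\to0$. So if $f$ is bounded and $f\le Qf$ on $[0,\ell]$, iteration gives
\begin{equation}\label{max}
f(s)\le E_s\Bigl[b^\tau\prod_{j<\tau}q(S_j)\,f(S_\tau)\Bigr],\qquad s\le\ell,
\end{equation}
with equality when $f=Qf$ on $[0,\ell]$.

We first show that $W\asymp H$ on $[0,\ell]$. Lemma \ref{lem positive} gives $W\le H$. By Proposition \ref{prop airy}(ii) and Lemmas \ref{lem tail} and \ref{lem location}, there is a constant $C_0$ such that $(1-q)H\le C_0e^{\theta y}$ on $[0,\ell]$. Let $f=H+C_0\delta^{-1}e^{\theta y}$. On $[0,\ell]$ we have $(1+2\delta)q\ge1+\delta$, so \eqref{sub} yields
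\[
Qf\ge qH+(1+\delta)C_0\delta^{-1}e^{\theta y}\ge f.
\]
Also $f\le C$ on $(\ell,\infty)$. Hence \eqref{max} gives $H\le f\le CW$.

Next apply \eqref{max} to $h$, and put $\Lambda=\int_0^\infty e^{-u}h(\ell+u)\,du$. Lemma \ref{lem overshoot} gives
\begin{equation}\label{hH}
h\asymp\Lambda W\asymp\Lambda H\quad\text{on }[0,\ell],\qquad\text{and hence}\qquad h\le h(\ell)\le C\Lambda\quad\text{on }(\ell,\infty).
\end{equation}

It remains to find $\Lambda$. We claim that $\int J\,d\nu\asymp1$. Lemmas \ref{lem tail} and \ref{lem location} give $\nu(\{y\ge u\})\le Ce^{-2\theta u}$. Since $2\theta>\lambda$, parts (ii) and (iii) of Proposition \ref{prop airy} show that $\int|J|\,d\nu\le C$. They also show that, for any fixed $\eta>0$, the region $|y|>\eta Y$ contributes $o(1)$. For small fixed $\eta$, part (i) gives $J\ge e^{\lambda y}/C$ on $|y|\le\eta Y$. The interval $[s_0-\eta Y,m]$ has $\nu$-measure at least $1/C$, and $y\ge-C$ on it. This proves the claim.

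Since $|H|\le C$ on $(\ell,\infty)$, \eqref{identities} now gives
\[
\int_{[0,\ell]}H\,d\mu=c\int J\,d\nu+\bigo(1)\asymp c.
\]
Integrating \eqref{hH}, we find $1/b=\int h\,d\mu\asymp\Lambda c$. Therefore $h(0)\asymp\Lambda H(0)\asymp H(0)/c$.
\end{proof}

\section{Speed, range, and returns for ORRW}
\begin{proof}[Proof of Theorems \ref{thm speed} and \ref{thm range}]
By Lemma \ref{lem branching}, Assumption A holds with $\varphi(x)=x^b$. Propositions \ref{prop reduction} and \ref{prop exact} and Theorem \ref{thm h} give
\[
\rho=h(0)\asymp c^{-5/6}\exp(\kappa c+\alpha c^{1/3}).
\]
This is Theorem \ref{thm range}(i). Substituting it into \eqref{speed formula} proves Theorem \ref{thm speed}.

By Theorem \ref{thm front} and Lemma \ref{lem branching}(i), $T_o-s_0$ is tight. For a child $x$ of the root, let $\Pi_x(s)$ count the times in \eqref{rings} that lie in $[0,s]$, so that $V=\sum_x\Pi_x(T_o)$. On the event $|T_o-s_0|\le A$, we have $\Pi_x(s_0-A)\le\Pi_x(T_o)\le\Pi_x(s_0+A)$. Given $\xi_x\le s$, the variable $\Pi_x(s)-1$ is Poisson with mean $c(s-\xi_x)$. Since $s_0\asymp c$, the variables $(\Pi_x(s_0\pm A)-cs_0)/c$ are tight for each fixed $A$. Hence $(V-bcs_0)/c$ is tight, and $cs_0=\sigma c^2+\alpha\lambda^{-1}c^{4/3}$.
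\end{proof}

\begin{proof}[Proof of Corollary \ref{cor mono}]
Theorem \ref{thm speed} gives $v(c')\le Ce^{-\kappa(c'-c)}v(c)$ for $c'\ge c$ and $c$ large.
\end{proof}

\section{ORRW on Galton--Watson trees}
Let the number of children of each vertex be random, with values in $\{2,\ldots,d\}$, generating function $\varphi$, and mean $b$. Probabilities now average over the tree as well as the walk. Here we cite two results in place of Theorem \ref{thm dkl}. ORRW on a supercritical Galton--Watson tree without leaves is transient \cite{Col06}, and a transient ORRW on such a tree satisfies $|X_n|/n\to v(c)$ almost surely for a constant $v(c)>0$ \cite{CHK18}. The order of the speed depends on the offspring law only through its mean.

\begin{theorem}
With $\kappa$ and $\alpha$ defined from the mean $b$, we have $v(c)\asymp c^{-1/6}\exp(-\kappa c-\alpha c^{1/3})$.
\end{theorem}
\begin{proof}
We use the construction of Section 2. Now $P(T_x>s)=\varphi(w(s))$, so $T_x$ has law $\varphi'(w)\,d\mu$ and Assumption A holds. In the proof of Lemma \ref{lem branching}(ii), an ancestor with $k$ children offers $k$ choices for the next vertex, each with $k-1$ siblings. It thus contributes the mean of $kw^{k-1}$, which is $\varphi'(w)=bq$. So parts (ii) and (iii) of that lemma are unchanged. As in Proposition \ref{prop reduction}, we obtain a function $h$ to which Theorem \ref{thm h} applies, with $h(0)$ a limit point of $k^{-1}E[R_1+\dots+R_k]$.

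In the scoring argument, give a step from $x$ to $\bar x$ a score equal to the number of children of $x$. The conditional mean is again zero. The left side of \eqref{score} is replaced by a quantity between $n-|X_n|$ and $dn/2$, so
\[
\tfrac12(n-3|X_n|)-o(n)\le(c-1)D_n\le\tfrac12dn+o(n).
\]
By uniform integrability, $v^{-1}-3\le2(c-1)h(0)\le dv^{-1}$. Since $ch(0)\asymp H(0)\to\infty$, this gives $v\asymp1/H(0)$.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Proposition \ref{prop airy}]
Two saddle points of \eqref{Ip} merge when $s=\sigma c$. This is the classical situation of \cite{CFU57}; we give a direct proof of the bounds we need. Put $z_*=1/\lambda$, $\varepsilon=1/(\lambda Y)$, $t=s-\sigma c=a_1Y-y$, and
\[
\Psi(z)=z\log b+z\log z-(1+z)\log(1+z)-\sigma/z.
\]
By Stirling's formula, uniformly for $\re z\ge z_*$,
\[
b^{cz}B(cz,c)e^{-s/z}=\sqrt{2\pi/c}\,(1+1/z)^{1/2}e^{c\Psi(z)-t/z}\bigl(1+\bigo(1/c)\bigr).
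\]
We have $\Psi'(z)=\log b-\log(1+1/z)+\sigma/z^2$. The definitions of $\lambda$ and $\sigma$ give
\[
\Psi(z_*)=\log\frac\lambda{1+\lambda}-\frac1{1+\lambda},\qquad\Psi'(z_*)=\Psi''(z_*)=0,\qquad\Psi'''(z_*)=\frac{\lambda^3(1+2\lambda)}{(1+\lambda)^2}=\frac2{c(z_*\varepsilon)^3}.
\]
Integrate along $z=z_*(1+\varepsilon\omega)$, where $\omega=1+i\eta$ and $\eta\in\mathbb R$. By the choice of $Z$,
\begin{equation}\label{HJ}
H(s)=\frac{\lambda Ye^{\lambda y}}{2\pi i}\int F(\omega)\,d\omega,\qquad J(s)=-\frac{e^{\lambda y}}{2\pi i\lambda}\int\omega F(\omega)\,d\omega,
\end{equation}
where
\[
F(\omega)=\Bigl(\frac{1+1/z}{1+\lambda}\Bigr)^{1/2}\exp\Bigl(c\bigl(\Psi(z)-\Psi(z_*)\bigr)+t\bigl(\lambda-1/z\bigr)\Bigr)\bigl(1+\bigo(1/c)\bigr).
\]

We first bound $F$. Write $z=r+iu$, so that $r=z_*(1+\varepsilon)$ and $u=z_*\varepsilon\eta$. Using $\log(1+1/z)=\int_0^1(z+x)^{-1}dx$, we find
\[
-\frac d{du}\re\Psi(z)=\im\Psi'(z)=\frac u{|z|^4}\Bigl(\int_0^1\frac{|z|^4}{|z+x|^2}\,dx-2\sigma r\Bigr).
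\]
At $u=0$ the bracket equals $r^4\Psi''(r)\ge\varepsilon/C$. The integrand is $P^2/(P+k)$ with $P=r^2+u^2$ and $k=2rx+x^2$, and its derivative in $P$ is $1-k^2/(P+k)^2\ge1/C$. So the bracket is at least $(\varepsilon+u^2)/C$. Integrating in $u$, and using $c\varepsilon^3\asymp1$ and $c(\Psi(r)-\Psi(z_*))=\bigo(1)$, we get
\[
c\bigl(\re\Psi(z)-\Psi(z_*)\bigr)\le
\begin{cases}C-\eta^2/C&\text{if }|u|\le1,\\ C-c(1+\log|u|)/C&\text{if }|u|\ge1.\end{cases}
\]
Also $0\le\lambda-\re(1/z)\le C\min(\varepsilon+u^2,1)$. So for every $t\le(a_1+1)Y$, the real part of $t(\lambda-1/z)$ is at most $C(1+\varepsilon\eta^2)$ if $|u|\le1$, and at most $CY$ if $|u|\ge1$. For these $t$ and large $c$ we conclude that
\begin{equation}\label{Fbound}
|F|\le Ce^{-\eta^2/C}\quad\text{if }|u|\le1,\qquad|F|\le(e|u|)^{-c/C}\quad\text{if }|u|\ge1.
\end{equation}
In particular $\int|\omega F|\,d\eta\le C$, and the region $|\eta|>\varepsilon^{-1/5}$ contributes $\bigo(\varepsilon)$ to this integral.

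Now let $0\le t\le(a_1+1)Y$ and $|\eta|\le\varepsilon^{-1/5}$. Taylor's formula gives
\[
F(\omega)=\exp\bigl(\omega^3/3+\omega t/Y\bigr)\bigl(1+\bigo(\varepsilon|\omega|^4)\bigr).
\]
Since $|e^{\omega^3/3}|=e^{1/3-\eta^2}$ and $\Ai(x)=\frac1{2\pi i}\int_{\re\omega=1}e^{\omega^3/3-x\omega}d\omega$, part (i) follows from \eqref{HJ}.

Part (ii) follows from (i) when $y\le a_1Y$, because $\Ai(-a_1)=0$. When $y\ge a_1Y$, \eqref{HJ} and \eqref{Fbound} give $|H|\le CYe^{\lambda y}\le Cye^{\lambda y}$ and $|J|\le Ce^{\lambda y}$.

Finally, the modulus of the integrand in \eqref{Ip} is nonincreasing in $s$. The bounds that \eqref{HJ} and \eqref{Fbound} give at $y=-Y$ therefore hold for all $y\le-Y$, which is (iii).
\end{proof}

\end{document}
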